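\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Higher eigenfunctions of an $L$-infinity variational problem:\\ distance functions and their nodal sets}
\author{Claude}
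\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $L^2$-eigenfunctions of the functional $\calJ(u)=\norm{\nabla u}_\infty$ with zero boundary values. Bungert, Korolev and Burger showed that its ground states are distance functions. We extend this to the whole spectrum: on any bounded domain, the eigenfunctions are exactly the multiples of signed distance functions that satisfy a balance condition. Using a monotonicity formula, we prove that they have the unique continuation property and that their nodal sets are $C^{1,\alpha}$ hypersurfaces outside a closed set of codimension two.

Finally, we prove the analogue of Yau's conjecture in every dimension. On $C^1$ domains and on convex domains, the area of the nodal set is comparable to the eigenvalue as the latter tends to infinity. The lower bound holds on all domains, with the optimal constant. The upper bound fails without a condition on the boundary.
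\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{The eigenvalue problem of the Lipschitz constant}
Let $\Omega\subset\R^n$, $n\geq2$, be bounded, open and connected. For a Lipschitz function $u$ on $\R^n$ that vanishes outside $\Omega$, let $\calJ(u)=\norm{\nabla u}_\infty$, and let $\calJ=+\infty$ on the rest of $L^2(\Omega)$. The critical points of the Rayleigh quotient $\calJ(u)/\norm{u}_2$ solve
\begin{align}\label{eq:ev}
\lambda\frac{u}{\norm{u}_2}\in\partial\calJ(u).
\end{align}
Bungert, Korolev and Burger \cite{BKB} proved that the ground states, and more generally the non-negative eigenfunctions, are multiples of $d(x):=\dist(x,\R^n\setminus\Omega)$. Later work has treated the quotient with $\norm{u}_\infty$ in the denominator, on domains \cite{BK} and on graphs \cite{DBPT}.

\subsection{Nodal sets}
Little is known about sign-changing solutions of \eqref{eq:ev}. In \cite[Sec.~2.3]{BKB} the nodal set $N=\{x\in\Omega: u(x)=0\}$ is shown to be Lebesgue-null under two additional assumptions: $u$ has a calibration in $H(\div;\Omega)$, and $\{u\neq0\}$ has Lipschitz boundary. The general case is left open there, including the question whether $N$ can have interior points. We are not aware of later progress. For the $p$-Laplacian with $p\neq2$, unique continuation of eigenfunctions was proved only recently in the plane, and it is listed as open in higher dimensions \cite{Mer}.

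For the Laplacian, Yau conjectured that the nodal area is comparable to the square root of the eigenvalue, which is the Rayleigh quotient $\norm{\nabla u}_2/\norm{u}_2$. This holds for analytic metrics \cite{DF}. The lower bound holds for smooth metrics \cite{Log}, while counterexamples to the upper bound have been announced \cite{OAI}. For Euclidean domains, the upper bound is known in the $C^1$ case \cite{LMNN} and in the quasiconvex Lipschitz case \cite{ZZ}. We prove the corresponding statements for \eqref{eq:ev}.

\subsection{Set-up, results and outline}
We always normalize $\calJ(u)=1$. Then \eqref{eq:ev} means that
\begin{align}\label{eq:ev2}
\langle u,v\rangle\leq\norm{u}_2^2\quad\text{whenever }\calJ(v)\leq1,\qquad \lambda=1/\norm{u}_2 .
\end{align}
Let $Z=\{u=0\}=N\cup(\R^n\setminus\Omega)$. Almost every $y$ has a unique nearest point $\pi(y)$ in $Z$.

\begin{thm}[Eigenfunctions are distance functions]\label{thm:char}
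A function $u$ with $\calJ(u)=1$ is an eigenfunction if and only if $|u|=\dist(\cdot,Z)$ and
\begin{align}\label{eq:balance}
\int u(y)\,g(\pi(y))\d y=0\quad\text{for all bounded Borel functions $g$ vanishing outside }\Omega .
\end{align}
\end{thm}

\begin{thm}[Structure of the nodal set]\label{thm:structure}
Let $u$ be an eigenfunction with $\calJ(u)=1$.
\begin{enumerate}
\item[(a)] For every compact set in $\Omega$ there is $c>0$, depending also on $u$, such that $\sup_{B_r(x)}|u|\geq cr$ for all $x$ in this set and all $r\leq d(x)$.
\item[(b)] There is a relatively closed set $\Sigma\subset N$ of Hausdorff dimension at most $n-2$ such that $N\setminus\Sigma$ is a $C^{1,\alpha}$ hypersurface across which $u$ changes sign. Here $\alpha=\alpha(n)>0$.
\item[(c)] $N$ has locally finite $\Hn$-measure in $\Omega$. In particular, $|N|=0$ and $|\nabla u|=1$ a.e.\ in $\Omega$.
\end{enumerate}
\end{thm}

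By (c) and \cite[Sec.~4]{BKB}, every normalized eigenfunction is an extreme point of the unit ball of $\calJ$. The next definition is modelled on \cite{ZZ}.

\begin{definition}[Quasiconvex domains]
A Lipschitz domain $\Omega$ is quasiconvex if there is a non-decreasing function $\omega$ with $\omega(0+)=0$ such that
\begin{align}\label{eq:Q}
e\cdot(z-x)\leq\omega(|z-x|)\,|z-x|
\end{align}
whenever $x\in\overline\Omega$, $z\in\partial\Omega$, $|e|=1$, and $B_s(z+se)\subset\Omega$ for some $s>0$.
\end{definition}
All $C^1$ domains and all convex domains are quasiconvex.

\begin{thm}[Size of the nodal set]\label{thm:yau}
Let $u$ be an eigenfunction with eigenvalue $\lambda$.
\begin{enumerate}
\item[(a)] On every domain,
$\displaystyle \Hn(N)\geq\frac{\lambda}{\sqrt{12}}\,\big|\{d>C(n)\lambda^{-2/(n+2)}\}\big|^{3/2}$.
\item[(b)] If $\Omega$ is quasiconvex, then $\Hn(N)\leq C(\Omega)\,\lambda$.
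\end{enumerate}
\end{thm}

Part (a) gives $\Hn(N)\geq(|\Omega|^{3/2}/\sqrt{12}-o(1))\lambda$ as $\lambda\to\infty$. This constant and the dimension $n-2$ are optimal (Example~\ref{ex:box}), and (b) fails on general domains (Example~\ref{ex:infinite}). We do not know the optimal $\alpha$, nor whether (b) holds on all Lipschitz domains.

Section~\ref{sec:spectral} proves Theorem~\ref{thm:char} and the monotonicity formula. Section~\ref{sec:structure} proves Theorem~\ref{thm:structure}, and Section~\ref{sec:size} proves Theorem~\ref{thm:yau}. Two longer proofs are in the appendix. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n$.

\section{Spectral properties}\label{sec:spectral}
\subsection{Eigenfunctions}
\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $u$ be an eigenfunction and let $g$ be Lipschitz and vanish outside $\Omega$. For $|t|\calJ(g)\leq1$ define
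\[
v_t(y)=\min_{z\in Z}\big(tg(z)+|y-z|\big)\ \text{ if }u(y)\geq0,\qquad
v_t(y)=\max_{z\in Z}\big(tg(z)-|y-z|\big)\ \text{ if }u(y)\leq0 .
\]
Both expressions are $1$-Lipschitz and equal $tg$ on $Z$. Every segment from $\{u>0\}$ to $\{u<0\}$ meets $Z$, so $\calJ(v_t)\leq1$. Since $|u|\leq\dist(\cdot,Z)$, we have $uv_0\geq u^2$, and \eqref{eq:ev2} forces $u=v_0$. Hence $|u|=\dist(\cdot,Z)$.

Moreover, $|v_t-v_0|\leq|t|\norm{g}_\infty$, and $(v_t-v_0)/t\to g\circ\pi$ wherever the nearest point is unique. As $t=0$ maximizes $\langle u,v_t\rangle$, we obtain \eqref{eq:balance} for Lipschitz $g$. So the push-forward of $u\d y$ under $\pi$ vanishes on $\Omega$, which is \eqref{eq:balance}.

Conversely, if $\calJ(v)\leq1$, then \eqref{eq:balance} with $g=v$ gives
\[
\langle u,v\rangle=\int u\,(v-v\circ\pi)\leq\int|u|\,|y-\pi(y)|\d y=\norm{u}_2^2.\qedhere
\]
\end{proof}

\begin{rem}
If $u\geq0$, then $g=\chi_\Omega$ shows that $u=d$ on $\{u>0\}$, and hence everywhere. This recovers the results of \cite{BKB} on ground states and non-negative eigenfunctions. The proof also applies to the quotient $\calJ(u)/\norm{u}_p$, $1<p<\infty$, with $|u|^{p-2}u$ in place of $u$ in \eqref{eq:balance}.
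\end{rem}

\begin{example}[Cylinders]\label{ex:box}
Cut $\Omega=(0,1)\times\Omega'$ into $k$ congruent slabs, and let $u$ be the distance to the boundary of each slab, with alternating signs. Then \eqref{eq:balance} holds by reflection. We have $\Hn(N)=(k-1)|\Omega'|$ and $\norm{u}_2^2\sim|\Omega'|/(12k^2)$, so $\Hn(N)/\lambda\to|\Omega|^{3/2}/\sqrt{12}$. Cutting a box in two directions gives eigenfunctions whose nodal sets have $(n-2)$-dimensional crossings.
\end{example}

\begin{example}[Infinite nodal length]\label{ex:infinite}
Let $Q_k=(x_k,x_{k+1})\times(0,2^{-k})$ for $k\geq1$, where $x_{k+1}=x_k+2^{-k}$. Let $\Omega$ be the union of these squares and the segments $\{x_{k+1}\}\times(0,4^{-k-1}/2)$. Divide $Q_k$ into square cells of side $4^{-k}$. Let $u$ be the distance to the boundary of each cell, with checkerboard signs and positive in the lower left cell of each $Q_k$. Reflection again gives \eqref{eq:balance}, also across the connecting segments. Each $Q_k$ contains nodal length at least $1$, so $\mathcal H^1(N)=\infty$.
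\end{example}

\subsection{Rays}
From now on $u$ is an eigenfunction. We write $p(y)=y-\pi(y)$, so that $|p|=|u|$ and $\nabla(u^2)=2p$ a.e.

For $z\in N$, let $a(z)$ and $b(z)$ be the maxima of $u$ and $-u$ over the points having $z$ as a nearest point in $Z$. These functions are upper semicontinuous. Let $N^*=\{z\in N: a(z)>0,\ b(z)>0\}$. If $z$ is nearest to $y_+$ and $y_-$, where $u(y_+)>0>u(y_-)$, then $|y_+-y_-|\geq|y_+-z|+|z-y_-|$, so the three points are collinear. Thus the points having $z\in N^*$ as a nearest point form a segment, on which
\[
u(z+te(z))=t,\qquad -b(z)\leq t\leq a(z),
\]
for a unit vector $e(z)$. We use an estimate familiar from optimal transport \cite{CFM}: for unit vectors $e,e'$,
\begin{align}\label{eq:lip}
u(y\pm\tau e)=u(y)\pm\tau,\quad u(y'\pm\tau e')=u(y')\pm\tau\quad\Longrightarrow\quad|e-e'|\leq|y-y'|/\tau .
\end{align}
Indeed, the Lipschitz bound gives $4\tau\leq|y-y'+\tau(e+e')|+|y'-y+\tau(e+e')|$. Now square and use the parallelogram law. In particular, $e$ is a Borel function on $N^*$.

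Testing \eqref{eq:balance} with the indicators of $\{a=0\}$ and $\{b=0\}$ shows that $\pi(y)\in N^*$ for a.e.\ $y$ with $u(y)\neq0$ and $\pi(y)\in\Omega$. At these points $p=u\,e(\pi)$. Hence
\begin{align}\label{eq:sc}
\int p\cdot Y(\pi)\d y=0\quad\text{for all bounded Borel fields $Y$ vanishing outside }\Omega.
\end{align}
This is the self-consistency condition by which Hastie and Stuetzle define principal curves and surfaces \cite{HS}. Together with $\nabla(u^2)=2p$ it yields, for $Y\in C^1_c(\R^n,\R^n)$,
\begin{align}\label{eq:stress}
\int\Big[p\cdot\big(Y(y)-Y(\pi)\big)+\frac{u^2}{2}\div Y\Big]\d y=-\int_{\{\pi\notin\Omega\}}p\cdot Y(\pi)\d y .
\end{align}

\begin{lemma}[Rays extend across the nodal set]\label{lem:extend}
Let $c_0=5^{-n}/6$. Every $y$ has a nearest point $z\in Z$ such that $z\notin\Omega$ or $u(z-c_0(y-z))=-c_0u(y)$.
\end{lemma}
\begin{proof}
For $\ell>0$ let $A=\{z\in N^*: a(z)\geq\ell,\ b(z)\leq c_0\ell\}$ and
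\[
A^+=\{z+te(z): z\in A,\ \ell/3\leq t\leq2\ell/3\},\qquad A^-=\{u<0,\ \pi\in A\}.
\]
By \eqref{eq:lip}, the direction $e$ is $3/\ell$-Lipschitz on $A^+$. Therefore the map $y\mapsto y-\big(u+3c_0(u-\ell/3)\big)e$ is $5$-Lipschitz on $A^+$, and its image contains $A^-$. With $g=\chi_A$ in \eqref{eq:balance} we get
\[
\frac\ell3|A^+|\leq\int_{\{u>0,\,\pi\in A\}}u=\int_{A^-}|u|\leq c_0\ell\,5^n|A^+|=\frac{\ell}{6}|A^+| .
\]
So all these quantities vanish. Using all rational $\ell$, and then $-u$ in place of $u$, we obtain the claim for a.e.\ $y$. The set of points $y$ for which it holds is closed.
\end{proof}

\subsection{Monotonicity and unique continuation}
Fix a centre $x\in\R^n$. The function
\[
\rho(y)=|y-x|^2-u(y)^2=\max_{z\in Z}\big(2(y-x)\cdot(z-x)-|z-x|^2\big)
\]
is convex, as observed by Asplund \cite{Asp}, and $\rho(x)\leq0$. Almost everywhere,
\[
\nabla\rho=2(\pi-x),\qquad \rho=\sigma+2\xi,\qquad\text{where }\ \sigma:=|\pi-x|^2,\quad \xi:=p\cdot(\pi-x).
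\]
Let $G(s)=(1-s)_+^2$, $h(s)=-G'(s)=2(1-s)_+$ and $c_n=\int G(|y|^2)\d y$. Define
\[
\Phi(x,r)=r^{-n}\int G(\rho/r^2)\d y-c_n,\qquad m(x,r)=r^{-n-2}\int_{B_r(x)}u^2\d y .
\]
We call $(x,R)$ \emph{admissible} if $\xi\leq0$ a.e.\ on $\{\pi\in B_R(x)\setminus\Omega\}$. This is automatic when $R\leq d(x)$.

\begin{prop}[Monotonicity formula]\label{prop:mono}
If $(x,R)$ is admissible and $r\leq R$, then $-r\partial_r\Phi(x,r)=2\calD(x,r)$, where
\[
\calD(x,r)=r^{-n-2}\bigg[\int\xi\,\big(h(\sigma/r^2)-h(\rho/r^2)\big)\d y+\int_{\{\pi\notin\Omega\}}|\xi|\,h(\sigma/r^2)\d y\bigg].
\]
Both integrands are non-negative. In particular, $\Phi(x,\cdot)$ is non-increasing on $(0,R]$.
\end{prop}
\begin{proof}
Let $V=\int G(\rho/r^2)$. Then $rV'=2r^{-2}\int\rho\,h(\rho/r^2)$. Integration by parts gives
\[
nV=-\int(y-x)\cdot\nabla\big[G(\rho/r^2)\big]=2r^{-2}\int(\sigma+\xi)\,h(\rho/r^2).
\]
Thus $r\partial_r\Phi=2r^{-n-2}\int\xi\,h(\rho/r^2)$. By \eqref{eq:sc} and admissibility, $\int\xi\,h(\sigma/r^2)=-\int_{\{\pi\notin\Omega\}}|\xi|\,h(\sigma/r^2)$, and the formula follows. The first integrand is non-negative because $2\xi=\rho-\sigma$ and $h$ is non-increasing.
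\end{proof}

Let $S(x,r)=\{\rho\leq r^2\}$. This is a compact convex set containing $B_r(x)$. We measure its length by $L(x,r)=\max_{y\in S(x,r)}|y-x|/r$.

\begin{lemma}[Comparison of the quantities]\label{lem:compare}
For all $x$ and $r$, with $L=L(x,r)$,
\begin{gather}
|u(x)|\leq2Lr,\qquad cL\leq c\,r^{-n}|S(x,r)|\leq\Phi(x,r)+c_n\leq CL^{n+4},\label{eq:L}\\
c\,m(x,r/2)\leq\Phi(x,r),\qquad\min\{1,\Phi(x,r)\}\leq C\,m(x,4r).\label{eq:m}
\end{gather}
If $(x,R)$ is admissible, then
\begin{align}\label{eq:doubling}
m(x,r)\geq c\min\{1,m(x,R/2)\}\qquad\text{for all }r\leq R.
\end{align}
\end{lemma}
\begin{proof}
The set $S=S(x,r)$ contains $B_{|u(x)|/2}(x)$ and the convex hull of $B_r(x)$ and a point at distance $Lr$ from $x$. On $x+(S-x)/2$ we have $\rho\leq r^2/2$, and on $S$ we have $\rho\geq-(3Lr)^2$. This gives \eqref{eq:L}.

Next, $r^n\Phi$ is the integral of $G(\rho/r^2)-G(|y-x|^2/r^2)\geq0$. This integrand is at least $u^2/r^2$ on $B_{r/2}(x)$. If $m(x,4r)$ is below a small constant, then $|u|\leq r$ on $B_{3r}(x)$. In that case $S\subset B_{2r}(x)$ and the integrand is at most $4u^2/r^2$. This gives \eqref{eq:m}. Finally, \eqref{eq:doubling} follows from \eqref{eq:m} and $\Phi(x,r/4)\geq\Phi(x,R)$.
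\end{proof}

\begin{cor}[Unique continuation]\label{cor:uc}
Let $x_0\in\Omega$ and let $F\subset\Omega$ be compact. Then
\[
m(x,r)\geq c(x_0,F,\Omega)\min\{1,m(x_0,d(x_0)/8)\}\qquad\text{for all }x\in F,\ r\leq d(x).
\]
\end{cor}
\begin{proof}
If $|x'-x|\leq d(x)/8$, then $B_{d(x)/8}(x)\subset B_{d(x')/2}(x')$. By \eqref{eq:doubling}, $m(x',r)\geq c\min\{1,m(x,d(x)/8)\}$ for $r\leq d(x')$. Iterate this along chains of bounded length joining $x_0$ to the points of $F$.
\end{proof}
Choosing $x_0$ with $u(x_0)\neq0$ proves Theorem~\ref{thm:structure}(a). In particular, $m(x,r)>0$ and $\Phi(x,r)>0$ for all $x\in\Omega$ and $r>0$.

\section{Structure of the nodal set}\label{sec:structure}
\subsection{Regular points}
We first show that a long set $S(x,r)$ forces $N$ to be flat, and that flatness improves at smaller scales.

\begin{lemma}[Improvement of flatness]\label{lem:flat}
There is $L_0=L_0(n)$ with the following property. Let $x\in N$, $2r\leq d(x)$ and $L=L(x,r)\geq L_0$. Then there is a unit vector $\nu$ with
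\begin{align}\label{eq:slab}
\pm u>0\quad\text{on }B_r(x)\cap\{\pm(y-x)\cdot\nu>Cr/L\},
\end{align}
and $\calD(x,r)\geq c\,(\Phi(x,r)+c_n)$.
\end{lemma}
\begin{proof}
Take $x=0$ and $r=1$, so that $\rho\geq0=\rho(0)$. Choose a unit vector $\nu$ with $L\nu\in S=S(0,1)$.

\emph{Step 1.} Let $y=L\nu/2$ and let $z$ be given by Lemma~\ref{lem:extend}. Since $2y\cdot z-|z|^2=\rho(y)\geq0$, we have
\begin{align}\label{eq:foot}
|z|^2\leq4y\cdot z-|z|^2\leq\rho(2y).
\end{align}
So $|z|\leq1$ and $z\in\Omega$. The point $y'=z-c_0(y-z)$ has $z$ as a nearest point, whence $\rho(y')=|z|^2-c_0(\rho(y)-|z|^2)\leq2$. The midpoint of $y'$ and $-(1+c_0)z$ is $-c_0y/2$, so $\rho(-c_0y/2)\leq3$ by convexity. Thus $-c_0L\nu/12\in S$. As $2w\cdot\zeta\leq1+|\zeta|^2$ for $w\in S$ and $\zeta\in Z$, we obtain
\begin{align}\label{eq:thin}
|\zeta\cdot\nu|\leq C(1+|\zeta|^2)/L\qquad\text{for all }\zeta\in Z.
\end{align}
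We have $u(y')=-c_0u(y)$, $|u(y)|\geq L/2-1$ and $|y'+c_0y/2|\leq c_0L/4+2$. So for large $L$ the values $u(y)$ and $u(-c_0y/2)$ have opposite signs. On the segment between these two points, convexity gives $\rho(t\nu)\leq C|t|/L$, so $u(t\nu)\neq0$ there when $|t|>C/L$. Together with \eqref{eq:thin} this proves \eqref{eq:slab}, possibly after replacing $\nu$ by $-\nu$.

\emph{Step 2.} Let $V=\Phi(0,1)+c_n$, $\calD=\calD(0,1)$ and $\Delta=|h(\rho)-h(\sigma)|$. Then $\calD=\frac12\int|\rho-\sigma|\Delta$. Integration by parts and \eqref{eq:sc} give
\[
V=2\int(y\cdot\nu)(\pi\cdot\nu)h(\rho)=2\int(\pi\cdot\nu)^2h(\rho)+2\int(p\cdot\nu)(\pi\cdot\nu)\big(h(\rho)-h(\sigma)\big).
\]
The integrands vanish outside $U=\{\rho<1\}\cup\{\sigma<1\}$. For a.e.\ $y$ with $\sigma<1$, Lemma~\ref{lem:extend} gives $0\leq\rho(\pi-c_0p)=\sigma-2c_0\xi$, so that $\rho(y)\leq1+1/c_0$. Hence $U\subset CS$ up to a null set. It follows that $|U|\leq CV$, and that $|p|\leq|y|\leq CL$ on $U$. By \eqref{eq:thin}, $|(p\cdot\nu)(\pi\cdot\nu)|\leq C(1+\sigma)$ on $U$.

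On $U\cap\{\sigma>2\}$ we have $h(\rho)=\Delta$ and $1+\sigma\leq3|\rho-\sigma|$. So this set contributes at most $C\calD$ to the two integrals. On $U\cap\{\sigma\leq2\}$ we use \eqref{eq:thin} and $\int\Delta^2\leq4\calD$. Altogether,
\[
V\leq CV/L^2+C\calD+C\sqrt{V\calD}.
\]
For large $L$ this implies $\calD\geq cV$.
\end{proof}

For a large constant $K_0=K_0(n)$, fixed in the next proof, let
\[
N_r=\{x\in N:\ 2r\leq d(x),\ \Phi(x,r)\geq K_0\},\qquad
\Sigma=\{x\in N:\ \Phi(x,r)\leq K_0\ \text{for all }r\leq d(x)/2\}.
\]

\begin{prop}[Regular points]\label{prop:regular}
For every ball $B$ of radius $r$ we have $\Hn(N_r\cap B)\leq Cr^{n-1}$. The set $\Sigma$ is relatively closed in $N$. Near each $x\in N\setminus\Sigma$, the set $N$ is a $C^{1,\alpha}$ hypersurface across which $u$ changes sign, and $L(x,s)\to\infty$ as $s\to0$.
\end{prop}
\begin{proof}
Let $x\in N_r$. If $K_0$ is large, monotonicity and \eqref{eq:L} give $L(x,s)\geq L_0$ for all $s\leq r$. Lemma~\ref{lem:flat} then yields $\Phi(x,s)+c_n\geq K_0(r/s)^{c}$, so $L(x,s)$ grows like a power of $r/s$. By \eqref{eq:slab} there are $\alpha=\alpha(n)\in(0,1)$ and unit vectors $\nu(x,s)$ such that
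\[
\pm u>0\quad\text{on }B_s(x)\cap\{\pm(y-x)\cdot\nu(x,s)>\eps(s/r)^\alpha s\},\qquad s\leq r,
\]
where $\eps\to0$ as $K_0\to\infty$.

Suppose that $x,x'\in N_r$, $|x-x'|\leq s/2$ and $s/2\leq s'\leq s$. Comparing the two sign conditions on $B_{s/2}(x')$ gives $|\nu(x,s)-\nu(x',s')|\leq C\eps(s/r)^\alpha$. Summing over dyadic scales, we find that $\nu(x)=\lim_{s\to0}\nu(x,s)$ exists and that
\[
|\nu(x)-\nu(x')|+\frac{|\nu(x)\cdot(x'-x)|}{|x'-x|}\leq C\eps\Big(\frac{|x-x'|}{r}\Big)^\alpha\qquad\text{if }0<|x-x'|\leq r/2 .
\]
Fix $K_0$ so that $C\eps$ is small. Then in each ball of radius $r/4$ the set $N_r$ lies in the graph of a $1$-Lipschitz function, which proves the measure bound.

If $x\in N\setminus\Sigma$, then $\Phi(x,r)>K_0$ for some $r<d(x)/2$. By continuity of $\Phi$ we have $N=N_r$ near $x$, so $\Sigma$ is closed. Every line parallel to $\nu(x)$ and close to $x$ meets $N$ near $x$, because $u$ changes sign along it. So $N$ is locally a graph over a disc, with H\"older continuous normal $\nu$.
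\end{proof}

\subsection{Singular points}
The next lemma, proved in Appendix~\ref{app:split}, restricts the points at which $\Phi$ is bounded and almost constant. Its constants do not deteriorate when $\Phi$ is small. This will be needed at the boundary.

\begin{lemma}[Cone splitting]\label{lem:split}
For $K\geq1$ there is $\Lambda\geq1$, and for each $\eta\in(0,1/2)$ there is $\delta>0$, such that the following holds. Consider the points $x$ in a ball of radius $r$ for which $(x,2\Lambda r)$ is admissible and
\[
\Phi(x,r)\leq K,\qquad0<\Phi(x,\Lambda r)\leq(1+\delta)\Phi(x,2\Lambda r).
\]
These points lie within distance $\eta r$ of an affine subspace of dimension $n-2$.
\end{lemma}

We combine it with the counting argument of Cheeger and Naber \cite{CN}.

\begin{prop}[Covering]\label{prop:cover}
For $K\geq1$ and $\vartheta\in(0,1)$ there are $C$ and $q$, depending on $n,K,\vartheta$, with the following property. Let $t\leq R$ and $A\geq1$. Let $E$ be a subset of a ball of radius $R$ such that, for all $x\in E$, the pair $(x,R)$ is admissible, $\Phi(x,t)\leq K$, and $0<\Phi(x,t)\leq A\Phi(x,R)$. Then $E$ can be covered by $CA^q(R/t)^{n-2+\vartheta}$ balls of radius $t$.
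\end{prop}
\begin{proof}
Let $r_j=\eta^jR/(2\Lambda)$, and let $J\geq0$ be the first index with $r_J<t$. Call $j<J$ bad for $x$ if $\Phi(x,\Lambda r_j)>(1+\delta)\Phi(x,2\Lambda r_j)$. By monotonicity, each $x\in E$ has at most $M=\log A/\log(1+\delta)$ bad indices. Split $E$ into at most $2^J$ classes according to the set of bad indices.

Consider the part of one class in a ball of radius $r_j$. It can be covered by $C_0\eta^{-n}$ balls of radius $r_{j+1}$, where $C_0=C_0(n)$. If $j$ is not bad, then $C_0\eta^{2-n}$ balls suffice, by Lemma~\ref{lem:split}. In total we need at most $C(2C_0\eta^{2-n})^J\eta^{-2M}$ balls of radius $r_J$. Now choose $\eta$ with $2C_0\leq\eta^{-\vartheta}$.
\end{proof}

\begin{cor}[Nodal area at a given amplitude]\label{cor:bounded}
If $x_0\in N$, $6R\leq d(x_0)$ and $m(x_0,R)\geq\mu>0$, then $\Sigma\cap B_R(x_0)$ has dimension at most $n-2$, and $\Hn(N\cap B_R(x_0))\leq C(n,\mu)R^{n-1}$.
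\end{cor}
\begin{proof}
For $x\in B_R(x_0)$ we have $\Phi(x,R)\geq\Phi(x,4R)\geq c\mu$. By Proposition~\ref{prop:cover}, the decreasing sets $E_j=\{x\in N\cap B_R(x_0):\Phi(x,2^{-j}R)\leq K_0\}$ can be covered by $C(n,\mu,\vartheta)2^{j(n-2+\vartheta)}$ balls of radius $2^{-j}R$. So their intersection, which contains $\Sigma\cap B_R(x_0)$, has dimension at most $n-2$.

Taking $\vartheta=1/2$ and using Proposition~\ref{prop:regular}, we get $\Hn(E_j\setminus E_{j+1})\leq C(n,\mu)2^{-j/2}R^{n-1}$. The points of $N\cap B_R(x_0)$ outside $E_0$ belong to $N_R$. Summing over $j$ gives the claim.
\end{proof}
Since $m>0$ in $\Omega$, this completes the proof of Theorem~\ref{thm:structure}.

\section{Size of the nodal set}\label{sec:size}
\subsection{The lower bound}
We use the following inequality of Fradelizi \cite{Fra}. If $j\geq0$ is a log-concave integrable function on $\R$ with $\int tj(t)\d t=0$, then $(\int j)^3\leq12\,j(0)^2\int t^2j(t)\d t$.

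\begin{proof}[Proof of Theorem~\ref{thm:yau}(a)]
For $z\in N^*$ and $t\in[-b(z),a(z)]$, the ball $B_{|t|}(z+te(z))$ does not meet $Z$. Therefore
\begin{align}\label{eq:balls}
2t\,e(z)\cdot(z'-z)\leq|z'-z|^2\qquad\text{for all }z'\in Z.
\end{align}
By \eqref{eq:lip}, \eqref{eq:balls} and Whitney's extension theorem \cite[Ch.~VI]{Stein}, each set $\{a\geq\tau,\ b\geq\tau\}$ is contained in a $C^{1,1}$ hypersurface with normal $e$. So at $\Hn$-a.e.\ $z\in N^*$ the tangential derivative of $e$ has real eigenvalues $\kappa_i$. By \eqref{eq:balls}, $1+t\kappa_i\geq0$ on $[-b(z),a(z)]$.

The map $(z,t)\mapsto z+te(z)$ is injective on $\{-b(z)<t<a(z)\}$, and its image is $\{\pi\in\Omega\}$ up to a null set. Its Jacobian is $j_z(t)=\prod_i(1+t\kappa_i)$. Extended by zero, $j_z$ is log-concave and $j_z(0)=1$. By the area formula and \eqref{eq:balance}, $\int tj_z\d t=0$ for a.e.\ $z$. Hence, by H\"older's inequality,
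\[
|\{\pi\in\Omega\}|=\int_{N^*}\int j_z\d t\d\Hn\leq\int_{N^*}\Big(12\int t^2j_z\d t\Big)^{1/3}\d\Hn\leq\big(12\norm{u}_2^2\big)^{1/3}\,\Hn(N)^{2/3}.
\]
Finally, $\pi\in\Omega$ on $\{d>\norm{u}_\infty\}$, and $\norm{u}_\infty^{n+2}\leq C\norm{u}_2^2=C\lambda^{-2}$ because $u$ is $1$-Lipschitz.
\end{proof}

\subsection{The interior upper bound}
The constant in Corollary~\ref{cor:bounded} grows too fast as $\mu\to0$. To get the right rate, we use that local averages of $u^2$ solve an adjoint elliptic equation. The required estimate for such equations is proved in Appendix~\ref{app:adjoint}.

\begin{prop}[Adjoint solutions]\label{prop:adjoint}
There is an absolute constant $\beta>2$ with the following property. Let $T$ be a smooth field of symmetric positive definite matrices on $\overline{B}_2$ such that
\[
T\geq\frac{\tr T}{n+\beta}\,I,\qquad\int T:D^2\psi=0\quad\text{for all }\psi\in C_c^\infty(B_2).
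\]
Then $\int_{B_{1/2}}(\tr T)^{-1/2}\leq C\big(\int_{B_1}\tr T\big)^{-1/2}$.
\end{prop}

\begin{thm}[Local upper bound]\label{thm:local}
If $x_0\in N$ and $400R\leq d(x_0)$, then
\[
\Hn(N\cap B_R(x_0))\leq CR^{n-1}\,m(x_0,R)^{-1/2}.
\]
\end{thm}
\begin{proof}
By scaling we may take $x_0=0$ and $R=1/4$. Let $\delta=\delta(n)$ be a small constant, to be fixed in Step~2. Note that $m(0,1/4)\leq C$. If $\max_{\overline B_{10}}|u|\geq\delta^2$, then \eqref{eq:doubling} bounds $m(0,1/4)$ from below and Corollary~\ref{cor:bounded} applies. So assume that $|u|<\delta^2$ on $\overline B_{10}$.

\emph{Step 1: a local length scale.} Define the $1$-Lipschitz function
\[
g(x)=\max_{y\in\overline B_{10}}\big(\delta^{-2}|u(y)|-|x-y|\big)_+<1 .
\]
Let $\eps\in(0,1)$. Let $\varrho(x)$ be $\delta$ times the regularized distance \cite[Ch.~VI, Thm.~2]{Stein} from $(x,0)$ to the graph of $g+\eps$. Then $\varrho$ is smooth and
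\[
c\delta(g+\eps)\leq\varrho\leq C\delta(g+\eps),\qquad|\nabla\varrho|\leq C\delta,\qquad\varrho|D^2\varrho|\leq C\delta^2,\qquad|u|\leq C\delta\varrho\ \text{ on }B_{10}.
\]
Until $\delta$ is fixed, all constants are independent of $\delta$. They never depend on $\eps$.

\emph{Step 2: the adjoint equation.} Let $\varphi\in C_c^\infty(B_1)$ be radial and non-negative, and positive on $\overline B_{1/2}$. Let $\tilde\varphi\in C_c^\infty(B_1)$ satisfy $\nabla\tilde\varphi(\zeta)=-\zeta\varphi(\zeta)$. For $\psi\in C_c^\infty(B_2)$ set $\psi_\varrho(x)=\int\psi(x+\varrho(x)\zeta)\varphi(\zeta)\d\zeta$, which is supported in $B_3$. Differentiating twice, and integrating by parts in the term containing $D^2\varrho$, gives
\[
D^2\psi_\varrho(x)[v,v]=\int D^2\psi(y):k(x,y,v)\d y,\qquad k=\varrho^{-n}\big(\varphi(\zeta)\,\tilde v\otimes\tilde v+\varrho\,D^2\varrho[v,v]\,\tilde\varphi(\zeta)I\big).
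\]
Here $\varrho$ is evaluated at $x$, $\zeta=(y-x)/\varrho$, and $\tilde v=v+(v\cdot\nabla\varrho)\zeta$.

We apply \eqref{eq:stress} with $Y=\nabla\psi_\varrho$. The right-hand side vanishes. Only $x\in B_4$ contributes on the left, since a segment $[\pi(x),x]$ meeting $B_3$ is shorter than $\delta^2$. We obtain $\int T:D^2\psi=0$ for the smooth field
\[
T(y)=\int_{B_4}\Big[u(x)^2\sum_{i=1}^nk(x,y,e_i)+2\int_0^1k\big(x-\theta p(x),y,p(x)\big)\d\theta\Big]\d x ,
\]
where $e_1,\dots,e_n$ is the standard basis.

Let $k_0(x,y)=\varrho(x)^{-n}\varphi((y-x)/\varrho(x))$ and $w(y)=\int k_0(x,y)u(x)^2\d x$. The bounds of Step~1, including $|p|\leq C\delta\varrho$, show that for $y\in\overline B_2$
\[
T(y)=\int k_0(x,y)\big(u^2I+2p\otimes p\big)\d x+O(\delta)\,\varrho(y)^2\,m(y,2\varrho(y)).
\]
Since $0<m(y,2\varrho(y))\leq C\delta^2\leq1$, inequality \eqref{eq:doubling} gives
\[
w(y)\geq c\varrho(y)^2m(y,\varrho(y)/4)\geq c\varrho(y)^2m(y,2\varrho(y)).
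\]
Therefore $T\geq(1-C\delta)wI$ and $\tr T=(n+2+O(\delta))w$. We fix $\delta$ so small that Proposition~\ref{prop:adjoint} applies. We have $w\leq C(g+\eps)^2$ on $B_1$, and $\int_{B_1}w\geq c\int_{B_{1/4}}u^2$ by Fubini's theorem. Letting $\eps\to0$, we conclude that
\begin{align}\label{eq:gint}
\int_{B_{1/2}}\frac{\mathrm{d}x}{g}\leq C\,m(0,1/4)^{-1/2}.
\end{align}

\emph{Step 3: covering.} Let $x\in N\cap B_{1/4}$. If $g(x)=0$, then $|u(y)|\leq\delta^2|y-x|$ near $x$. Hence $L(x,r)\leq2$ for small $r$, and $x$ lies in the $\Hn$-null set $\Sigma$.

If $g(x)>0$, there is $y$ with $|u(y)|=\delta^2s$, where $s=g(x)+|x-y|<1$. Thus $m(x,2s)\geq c$, and \eqref{eq:doubling} gives $m(x,g(x))\geq c$. By Corollary~\ref{cor:bounded},
\[
\Hn\big(N\cap B_{g(x)}(x)\big)\leq Cg(x)^{n-1}\leq C\int_{B_{g(x)/5}(x)}\frac{\mathrm{d}y}{g(y)} .
\]
Vitali's covering lemma and \eqref{eq:gint} finish the proof.
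\end{proof}

\subsection{The upper bound up to the boundary}
In this subsection $\Omega$ is quasiconvex, and constants may depend on $\Omega$. We use two standard properties of Lipschitz domains. First, for $z\in\partial\Omega$ and $r\leq\operatorname{diam}\Omega$, both $B_r(z)\cap\Omega$ and $B_r(z)\setminus\Omega$ contain a ball of radius $cr$. Second, for $t\leq R$, a $t$-separated subset of $\Omega\cap\{d\leq t\}$ has at most $C(R/t)^{n-1}$ points in a ball of radius $R$.

Applying \eqref{eq:Q} to the point $x-d(x)e\in\overline\Omega$ shows that, for $x\in\Omega$,
\begin{align}\label{eq:adm}
(x,R)\text{ is admissible if }\ 2R\,\omega(2R)\leq d(x).
\end{align}
Moreover,
\begin{align}\label{eq:twoballs}
B_s(z+se)\cup B_s(z-se)\subset\Omega,\quad z\in\Omega,\quad|e|=1\qquad\Longrightarrow\qquad d(z)\geq cs .
\end{align}
Indeed, $B_{2d(z)}(z)\setminus\Omega$ contains a ball of radius $cd(z)$ and lies in a slab of width $4d(z)^2/s$.

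\begin{lemma}[Nodal points near the boundary are not flat]\label{lem:bdry}
There are $\kappa,s_0>0$ such that $|u|\leq(1-\kappa)s$ on $\partial B_s(x)$ whenever $x\in N$, $s\leq s_0$ and $d(x)\leq\kappa s$.
\end{lemma}
\begin{proof}
Let $k>0$ be small, let $\kappa=k^4/8$, and choose $s_0$ with $\omega(3s_0)\leq k^2/12$. Take $x=0$, and suppose that $|u(s\nu)|>(1-\kappa)s$ for a unit vector $\nu$. We claim that
\begin{align}\label{eq:ind}
|u(\tau\nu)|\geq(1-k^2)\tau,\qquad d(0)\leq3k\tau
\end{align}
for all $\tau=2^{-j}k^2s/8$ with $j\geq0$. This contradicts $d(0)>0$.

For $j=0$ the claim is immediate. Assume it for $2\tau$, and let $z$ be the nearest point of $\tau\nu$ given by Lemma~\ref{lem:extend}. As in \eqref{eq:foot}, $|z|^2\leq\rho(2\tau\nu)\leq8k^2\tau^2$. Hence $d(z)\leq9k\tau$ and $|u(\tau\nu)|\geq\tau/2$. If $z\in\Omega$, then Lemma~\ref{lem:extend} and \eqref{eq:twoballs} give $d(z)\geq c\tau$, which is impossible for small $k$. So $z\in\partial\Omega$ and $d(0)\leq|z|\leq3k\tau$.

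Let $e$ be the direction of $\tau\nu-z$. Applying \eqref{eq:Q} to the point $s\nu-(1-\kappa)se\in\overline\Omega$ gives
\[
\nu\cdot e\geq1-\kappa-|z|/s-3\omega(3s)\geq1-k^2/2 .
\]
Applying it to the origin gives $e\cdot z\leq k^2\tau/2$. Hence $|u(\tau\nu)|=e\cdot(\tau\nu-z)\geq(1-k^2)\tau$, which proves \eqref{eq:ind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:yau}(b)]
\emph{Step 1: no concentration at the boundary.} By \eqref{eq:adm} and the interior balls, $\overline\Omega$ is covered by finitely many balls $B_{R_i/2}(x_i)$ with $x_i\in\Omega$, $R_i\geq d(x_i)$ and $(x_i,R_i)$ admissible. They depend only on $\Omega$. One of them carries a fixed fraction of $\norm{u}_2^2=\lambda^{-2}\leq C$. By \eqref{eq:doubling} and Corollary~\ref{cor:uc}, for every fixed $r>0$,
\begin{align}\label{eq:global}
m(x,r)\geq c(r)\lambda^{-2}\qquad\text{for all }x\in\Omega .
\end{align}
Here we used that $B_r(x)$ contains a ball of fixed size at a fixed distance from $\partial\Omega$. Theorem~\ref{thm:local} now gives $\Hn(N\cap\{d>R_0\})\leq C(R_0)\lambda$ for each $R_0>0$.

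\emph{Step 2: passing to a smaller scale.} Let $M$ be large, let $R\leq R_0$ with $R_0=R_0(M)$ small, and put $t=R/M$. The constants in this step do not depend on $M$. Fix $x\in N$. Let $\{x_j\}$ be a maximal $t$-separated subset of $N\cap\{d\leq t\}\cap B_R(x)$. It has at most $CM^{n-1}$ points.

Choose $x_j'$ with $|x_j'-x_j|\leq t/2$ and $d(x_j')\geq ct$. By \eqref{eq:adm}, the pair $(x_j',8R)$ is admissible. By \eqref{eq:m},
\[
\Phi(x_j',t)\geq\Phi(x_j',8R)\geq\mu:=c\,m(x,R).
\]
Lemma~\ref{lem:bdry} with $s=3t/\kappa$ shows that $S(x_j',t)\subset B_s(x_j)$. So $\Phi(x_j',t)\leq K$ for a constant $K=K(\Omega)$. Using \eqref{eq:m} again,
\[
m(x_j,t)\geq c\,m(x_j',t/2)\geq c\min\{1,\Phi(x_j',t/8)\}\geq c\,\Phi(x_j',t).
\]
By Proposition~\ref{prop:cover}, for $A\geq1$ at most $CA^qM^{n-3/2}$ indices satisfy $\Phi(x_j',t)\leq A\mu$. Treating these indices and the others separately, we get
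\[
t^{n-1}\sum_jm(x_j,t)^{-1/2}\leq C\big(A^qM^{-1/2}+A^{-1/2}\big)R^{n-1}m(x,R)^{-1/2}\leq\tfrac12R^{n-1}m(x,R)^{-1/2},
\]
if we fix first $A$ and then $M$ large enough.

\emph{Step 3: summation.} Let $R_k=M^{-k}R_0$. Start from a maximal $R_0$-separated subset of $N\cap\{d\leq R_0\}$. By \eqref{eq:global} and Step~2, there are finite sets $X_k\subset N$ such that the balls $B_{R_k}(x)$, $x\in X_k$, cover $N\cap\{d\leq R_k\}$, and
\[
R_k^{n-1}\sum_{x\in X_k}m(x,R_k)^{-1/2}\leq C2^{-k}\lambda .
\]
Let $x\in X_k$ and $y\in N\cap B_{R_k}(x)$ with $d(y)>R_{k+1}$. Then $(y,8R_k)$ is admissible, so \eqref{eq:doubling} gives $m(y,R_{k+1}/400)\geq c\,m(x,R_k)$. The set of such $y$ is covered by a bounded number of balls of radius $R_{k+1}/400$ centred in it. Theorem~\ref{thm:local} thus yields $\Hn(N\cap\{R_{k+1}<d\leq R_k\})\leq C2^{-k}\lambda$. Summing over $k$ and adding Step~1 proves the theorem.
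\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:split}}\label{app:split}
Take $r=1$, and let $\Lambda\geq40$ be large depending on $n$ and $K$. Constants may depend on $n,K,\Lambda,\eta$, but not on $\delta$. If the claim fails, there are points $x_0,\dots,x_{n-1}$ with the stated properties, each at distance more than $\eta$ from the affine hull of the preceding ones. We may assume that $x_0=0$, $|x_i|\leq2$, and that the points span $\{y_n=0\}$. Let $\rho_i,\sigma_i,\xi_i$ refer to the centre $x_i$, and put
\[
\Xi=\sum_i|\xi_i|,\qquad M=\sum_i\Phi(x_i,\Lambda)\in(0,nK],\qquad B=B_{\Lambda/8}.
\]

\emph{Step 1: the defect is small.} By monotonicity, $\Phi(x_i,\Lambda)\leq K\min\{1,\Phi(x_i,1/4)\}$. So \eqref{eq:m} gives
\begin{align}\label{eq:A1}
M\leq C\int_{B_3}u^2,\qquad\int_Bu^2\leq CM .
\end{align}
By Proposition~\ref{prop:mono}, there are $r_i\in[\Lambda,2\Lambda]$ with $\calD(x_i,r_i)\leq C\delta M$. By \eqref{eq:L} we have $|u(0)|\leq\Lambda/8$, so $|\pi|\leq3\Lambda/8$ on $B$. Hence $\rho_i,\sigma_i\leq r_i^2$ on $B$, and $h$ is affine in this range. It follows that
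\begin{align}\label{eq:A2}
\int_B\Xi^2+\int_{\{\pi\in B\setminus\Omega\}}\Xi\leq C\delta M .
\end{align}
Write $p=(p',p_n)$ and $\pi=(\pi',\pi_n)$. We have $p\cdot x_i=\xi_0-\xi_i$ and $p_n\pi_n=\xi_0-p'\cdot\pi'$. Therefore, wherever $|\pi|\leq\Lambda$,
\begin{align}\label{eq:A3}
|p'|+|u|\,|\pi_n|\leq C\,\Xi .
\end{align}

\emph{Step 2: $u$ is small on $B$.} Since $\big||u|-|y_n|\big|\leq|p'|+|\pi_n|$, the Lipschitz function $f=|u|\,\big||u|-|y_n|\big|$ satisfies $\int_Bf^2\leq C\delta$. So $f\leq\theta^2$ on $B$, where $\theta\to0$ as $\delta\to0$. At each point of $B$ we thus have $|u|\leq\theta$ or $\big||u|-|y_n|\big|\leq\theta$.

On each of the connected sets $B\cap\{\pm y_n>2\theta\}$, these are disjoint closed conditions, so one of them holds throughout. The second would give $\rho_0(\pm\Lambda e_n/16)\leq1$, that is, $L(0,1)\geq\Lambda/16$. For large $\Lambda$ this contradicts $\Phi(0,1)\leq K$, by \eqref{eq:L}. Hence $|u|\leq3\theta$ on $B$.

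\emph{Step 3: conclusion.} Use \eqref{eq:stress} with $Y=y_n\chi(y)e_n$, where $\chi\in C_c^\infty(B_4)$, $0\leq\chi\leq1$, and $\chi=1$ on $B_3$. By Step~2, only points of $B_5\subset B$ contribute. We have
\[
p\cdot(Y(y)-Y(\pi))=p_n^2\chi(y)+p_n\pi_n(\chi(y)-\chi(\pi))\geq-Cu^2|\pi_n|,\qquad\div Y\geq\chi-C(|\pi_n|+|u|).
\]
With \eqref{eq:A1}--\eqref{eq:A3} and the Cauchy--Schwarz inequality, this gives
\[
M\leq C\int_{B_3}u^2\leq C\int_B\big(|u|\,\Xi+|u|^3\big)+C\int_{\{\pi\in B\setminus\Omega\}}\Xi\leq C\big(\sqrt\delta+\theta+\delta\big)M .
\]
This is impossible for small $\delta$.\qed

\section{Proof of Proposition~\ref{prop:adjoint}}\label{app:adjoint}
The duality between adjoint solutions and supersolutions is classical \cite{Bau,FS}. Step~3 below is a $W^{2,\gamma}$ estimate in the sense of Lin \cite{Lin}, proved by sliding paraboloids as in \cite{ASS,Moo}. Nascimento and Teixeira \cite{NT} recently obtained the sharp planar exponent by a closely related use of the exact Jacobian of the vertex map. What we need is an exponent $\gamma>1/3$ for one particular class of operators, in all dimensions.

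\emph{Step 1: choice of exponents.} Expanding the exponential gives
\[
\int_0^1(2-3s)e^{3s}s^{-1/3}\d s=\sum_{k\geq0}\frac{3^k}{k!}\,\frac{12-9k}{(3k+2)(3k+5)} .
\]
The terms with $k=0,1$ add up to $1.425$. All other terms are negative, and those with $k=2,\dots,9$ have moduli larger than
\[
0.3068,\quad0.4383,\quad0.3403,\quad0.1965,\quad0.0924,\quad0.0370,\quad0.0129,\quad0.0040 .
\]
These numbers add up to $1.4282$, so the integral is negative. By continuity, there are $\beta>2$ and $\gamma\in(1/3,1/2)$ such that $H(s)=(1-s)e^{(1+\beta)s}$ satisfies
\begin{align}\label{eq:B1}
\int_0^1H'(s)s^{-\gamma}\d s<0 .
\end{align}

\emph{Step 2: duality.} Let $w=\tr T/(n+\beta)$. Then $T=w(I+\beta P)$ with $P\geq0$ and $\tr P=1$. Put $\calL v=\Delta v+\beta P:D^2v$, so that $\int w\,\calL\psi=0$ for all $\psi\in C_c^2(B_2)$.

Let $E\subset\overline B_{1/2}$ be compact and non-empty, and let $f\in C_c^\infty(B_{3/5})$ satisfy $\chi_E\leq f\leq1$. Solve $\calL v=-f$ in $B_2$ with $v=0$ on $\partial B_2$, and set $t=\min_{\partial B_1}v>0$. The minimum principle gives $v\geq t$ in $B_1$. The Krylov--Safonov Harnack inequality \cite[Ch.~9]{GT} gives $v\leq Ct$ on $\{3/4\leq|y|\leq1\}$.

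The function $\phi=v+t(|y|^2-5)/10$ is negative near $\partial B_2$ and at least $t/2$ on $B_1$. Let $\Gamma$ be smooth and convex, with $\Gamma=0$ on $(-\infty,0]$ and $\Gamma'=1$ on $[t/2,\infty)$. Testing with $\psi=\Gamma(\phi)$ gives $0\geq\int w\,\Gamma'(\phi)\big(t(n+\beta)/5-f\big)$. Hence
\begin{align}\label{eq:B2}
\int wf\geq c\,t\int_{B_1}w .
\end{align}

\emph{Step 3: we show that $|E|\leq Ct^\gamma$.} Let $\tilde v=v/t$. For $x\in B_1$, let $\Theta(x)$ be the least $\tau\geq0$ such that
\[
\tilde v(y)\geq\tilde v(x)+\nabla\tilde v(x)\cdot(y-x)-\tfrac\tau2|y-x|^2\qquad\text{for all }y\in\overline B_1 .
\]
This is a bounded function, since $\tilde v\in C^2(\overline B_1)$. Let $-\mu(x)$ be the smallest eigenvalue of $D^2\tilde v(x)$. From $\calL\tilde v\leq0$ we get $0\leq\mu\leq\Theta$ and $\Delta\tilde v\leq\beta\mu$. So the other eigenvalues add up to at most $(1+\beta)\mu$, and
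\[
0\leq\det(I+D^2\tilde v/\tau)\leq H(\mu/\tau)\qquad\text{on }\{\Theta\leq\tau\}.
\]

Let $C_1$ be a large constant, let $\tau\geq\tau_0:=16C_1^2$, and let $|y|<1-C_1\tau^{-1/2}$. The function $x\mapsto\tilde v(x)+\frac\tau2|x-y|^2$ does not attain its minimum over $\overline B_1$ on the boundary. Indeed, moving from a boundary point towards $y$ by the distance $C_1\tau^{-1/2}$ lowers the second term by at least $C_1^2/2$, and raises the first by at most $C$. At an interior minimum, $\Theta(x)\leq\tau$ and $y=x+\nabla\tilde v(x)/\tau$. The area formula therefore gives $|B_1|-C\tau^{-1/2}\leq\int_{\{\Theta\leq\tau\}}H(\mu/\tau)$, that is,
\[
\int_{B_1}\Big[\chi_{\{\Theta>\tau\}}-\chi_{\{\Theta\leq\tau\}}\big(H(\mu/\tau)-1\big)\Big]\d x\leq C\tau^{-1/2}.
\]

Multiply by $\gamma\tau^{\gamma-1}$ and integrate over $(\tau_0,\infty)$. The right-hand side gives a constant, because $\gamma<1/2$. On the left, Fubini's theorem applies since $|H(s)-1|\leq Cs$ on $[0,1]$. A point with $\Theta<\tau_0$ contributes at least $-C$. A point with $\Theta\geq\tau_0$ contributes $\Theta^\gamma F(\mu/\Theta)-\tau_0^\gamma$, where
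\[
F(\kappa)=1-\gamma\kappa^\gamma\int_0^\kappa(H(s)-1)s^{-\gamma-1}\d s .
\]
The function $F$ is continuous on $[0,1]$, and $F(0)=1$. Moreover, $(\kappa^{-\gamma}F)'=-\gamma\kappa^{-\gamma-1}H\leq0$. Integration by parts and \eqref{eq:B1} give $F(1)=-\int_0^1H'(s)s^{-\gamma}\d s>0$. Thus $F\geq c$ on $[0,1]$, and we conclude that $\int_{B_1}\Theta^\gamma\leq C$.

On $E$ we have $1/t=-\calL\tilde v\leq(n+\beta)\mu\leq(n+\beta)\Theta$. Hence $|E|\leq Ct^\gamma$.

\emph{Step 4: conclusion.} Insert this into \eqref{eq:B2} and let $f$ decrease to $\chi_E$. We get $\int_Ew\geq c|E|^{1/\gamma}\int_{B_1}w$. For $E=\overline B_{1/2}\cap\{w\leq s\int_{B_1}w\}$ this gives $|E|\leq Cs^{\gamma/(1-\gamma)}$. Since $\gamma/(1-\gamma)>1/2$, the claim follows by integrating the distribution function.\qed

\end{document}
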